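\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\d}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\R}{{\bf R}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}

\begin{document}

\title[Returns up to the square root]{Returns of the group generated by two primes in $\Z/Q\Z$ up to the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the pairs $(m,n)$ with $p^{|m|},q^{|n|}\le Q^K$ for which $p^mq^n$ is congruent modulo $Q$ to a ratio of two integers of size at most $Q^\b$ that are coprime to $pq$. Varj\'u proved that for large $Q$ these pairs are collinear if $\b=1/(147K)$. We show that there are $O_\b(K)$ of them for every $\b<1/2$, and that the same holds in every coset of the group generated by $p$ and $q$. Both the range of $\b$ and the order in $K$ are best possible. The proof combines the subspace theorem with a rank inequality for polynomials on the middle layer of the Boolean cube.
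\end{abstract}

\maketitle

\section{Introduction}

Let $p$ and $q$ be distinct primes, and let $Q$ be a large integer coprime to $pq$. This note is about how often multiplication by $p^mq^n$ can take a small residue modulo $Q$ to another small residue. We use the setting of Varj\'u \cite{Var}, with an additional multiplier $\xi$.

\begin{dfn}
Let $B(\b,Q)\subset\Z/Q\Z$ be the image of the set of integers in $[-Q^\b,Q^\b]$ that are coprime to $pq$. Put
\[
\cB_K=\{(m,n)\in\Z^2: p^{|m|}\le Q^K,\ q^{|n|}\le Q^K\}.
\]
For $\xi\in\Z/Q\Z$, the set of \emph{returns} is
\[
R(\xi,\b,K)=\{(m,n)\in\cB_K: p^mq^n\xi a=b\text{ for some }a,b\in B(\b,Q)\}.
\]
\end{dfn}

The main theorem of \cite{Var} states that $R(1,\b,K)$ lies on a line if $\b=1/(147K)$ and $Q$ is large. For any $\b<1/2$, it is elementary that distinct returns are $\gg\log Q$ apart. So there are $O(K^2)$ returns in general, and $O(K)$ if they are collinear. Our first result gives the second bound in the whole range $\b<1/2$, with no relation between $\b$ and $K$.

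\begin{thm}\label{th:main}
There is an absolute constant $A$ with the following property. Let $\b\in(0,1/2)$ and $K\in\R_{\ge1}$, and let $Q$ be sufficiently large in terms of $p$, $q$, $\b$ and $K$. Then for all $\xi\in\Z/Q\Z$, the set $R=R(\xi,\b,K)$ satisfies
\begin{equation}\label{eq:main1}
|R|\le A(1-2\b)^{-7}K.
\end{equation}
Moreover, either $R$ is contained in a line, or
\begin{equation}\label{eq:main2}
|R|\le 2+A(1-2\b)^{-7}\b K.
\end{equation}
One may take $A=2\cdot10^9$. The lower bound on $Q$ is ineffective.
\end{thm}

If $\b K$ is small, the right side of \eqref{eq:main2} is less than $3$. Thus Theorem \ref{th:main} contains Varj\'u's theorem up to the value of the constant, and extends it to all $\xi$. We prove the following three facts later in this section.
\begin{itemize}
\item[(i)] The order $K$ in \eqref{eq:main1} is attained for every $\b>0$.
\item[(ii)] The range $\b<1/2$ cannot be enlarged: at $\b=1/2$ there are $\gg K^2$ returns.
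\item[(iii)] Collinearity itself fails for every $\b>1/4$, so it cannot be the conclusion in the whole range.
\end{itemize}

We also enlarge the range in which collinearity is known.

\begin{thm}\label{th:line}
Let $K\in\R_{\ge1}$ and $\b=1/(32K)$. Then $R(1,\b,K)$ is contained in a line for all sufficiently large $Q$.

If Vojta's conjecture holds for the blow-up of ${\bf P}^1\times{\bf P}^1$ at a point, in the form \eqref{eq:vojta} below, then the same is true with $\b=1/(100\sqrt K)$.
\end{thm}

Two proofs of Vojta's conjecture were announced in December 2026; see the account in \cite{Lev26}. We do not rely on them. The second part of Theorem \ref{th:line} is the only conditional statement in this paper. We have not been able to decide, even conditionally, whether collinearity holds for some $\b>0$ independent of $K$.

Our counting results have the following consequence.

\begin{cor}\label{cr:coset}
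Fix $\d\in(0,1)$. Call $x\in(\Z/Q\Z)^\times$ \emph{short} if $xa\equiv b\bmod Q$ for some integers $a,b$ with $0<|ab|\le Q^{1-\d}$. Then the proportion of short elements in a coset of $\langle p,q\rangle\le(\Z/Q\Z)^\times$ tends to $0$ as $Q\to\infty$, uniformly in the coset.

In particular, for all but a proportion $o(1)$ of the elements $x$ of any coset, all partial quotients of $x/Q$ are less than $Q^\d$.
\end{cor}

For $\d=0$ every element would be short, by the box principle. The corollary contains the known fact that $|\langle p,q\rangle|/(\log Q)^2\to\infty$, since the integers $p^mq^n\le Q^{1/2}$ give $\gg(\log Q)^2$ elements that are short with $\d=1/2$.

We now describe earlier work. Bugeaud, Corvaja and Zannier \cite{BCZ} used the subspace theorem to bound $\gcd(a^n-1,b^n-1)$. Their result was extended to pairs of $S$-units by Corvaja and Zannier \cite{CZ} and by Hern\'andez and Luca \cite{HL}, and to several variables by Levin \cite{Lev}. Luca \cite{Luc} allowed the $S$-units to be multiplied by small cofactors.

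Varj\'u \cite{Var} showed, for a multiplicatively independent pair whose $S$-unit parts have large height $H$, that a common divisor of size $H^\e$ forces a cofactor of size $H^{\a}$ with $\a=7\e^2/512$. He pointed out that the box principle only limits $\a$ to be linear in $\e$. The admissible exponent is also quadratic in $\e$ in the results of Xiao \cite{Xia} and Noubissie \cite{Nou} on polynomials in almost $S$-units. This quadratic loss is the source of the restriction $\b\ll1/K$. Silverman \cite{Sil} showed that Vojta's conjecture gives a linear dependence outside an unspecified exceptional set.

Small fractions in cosets of general subgroups were studied by Bourgain, Konyagin and Shparlinski \cite{BKS1,BKS2}. For partial quotients in large subgroups modulo a prime, see Moshchevitin and Ushanov \cite{MU}.

To state our general result, let $S$ consist of $\infty$ and a set $S_f$ of $r\ge1$ primes. An $S$-unit will mean a positive rational number composed of primes in $S_f$. We write $H(u)$ for the larger of the absolute values of the numerator and the denominator of $u\in\Q$.

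\begin{thm}\label{th:general}
For all $\d\in(0,1)$ and $T\in\R_{\ge1}$, there is $C=C(S,\d,T)$ with the following property. Let $Q>C$ and $a_1,b_1,\ldots,a_N,b_N$ be integers coprime to the primes in $S_f$, let $\xi\in\Z$, and let $s_1,\ldots,s_N$ be distinct $S$-units. Suppose that
\[
\max_j H(s_j)\le Q^T,\qquad \max_j|a_j|\cdot\max_j|b_j|\le Q^{1-\d},
\]
and that $\xi s_ja_j\equiv b_j\bmod Q$ for all $j$. Then
\[
N\le 200\,(5r^2)^r\,\d^{-2r-3}\,T.
\]
\end{thm}

This compares with the gcd theorem of \cite{Var} as follows.
\begin{itemize}
\item Take $\xi=1$ and $T=1/\e$. A large common divisor $Q\ge H^\e$ of the numbers $s_ja_j-b_j$ now forces a cofactor of size $H^{(1-\d)\e/2}$, which matches the box principle. In exchange, we need a constant times $1/\e$ numbers rather than two.
\item There is no hypothesis of multiplicative independence.
\item The bound is linear in $T$ for any number of primes, whereas separation alone gives $O(T^r)$.
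\end{itemize}

We deduce Theorem \ref{th:main} and Corollary \ref{cr:coset} from this result. The triangulation argument below is that of Matolcsi and Ruzsa \cite{MR}.

\begin{proof}[Proof of Theorem \ref{th:main} assuming Theorem \ref{th:general}]
Theorem \ref{th:general} with $S_f=\{p,q\}$, $\d=1-2\b$ and $T=2K$ gives \eqref{eq:main1} with $A_0=1.6\cdot10^5$ in place of $A$. This implies \eqref{eq:main2} if $\b>1/12$.

Suppose that $\b\le1/12$ and that $R$ is not contained in a line. Put $k=\lfloor1/(4\b)\rfloor$, so that $k\ge3$ and $k\ge1/(8\b)$. By multiplying congruences, we see that the $k$-fold sumset $kR$ is contained in $R(\xi^k,1/4,kK)$. Hence $|kR|\le2^7A_0kK$ for large $Q$.

Triangulate the convex hull of $R$ using all points of $R$ as vertices. There are at least $|R|-2$ triangles. A triangle with vertices $x_1,x_2,x_3$ gives $\binom{k-1}2\ge k^2/9$ points $k_1x_1+k_2x_2+k_3x_3\in kR$ with $k_i\ge1$ and $k_1+k_2+k_3=k$. These lie in the interior of its dilate by $k$, so different triangles give different points. Therefore
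\[
|R|-2\le 9\cdot2^7A_0K/k\le72\cdot2^7A_0\b K\le2\cdot10^9\b K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:coset} assuming Theorem \ref{th:general}]
Fix $K\ge1$, and let $Q$ be large. Let $\xi$ be invertible, and suppose that $\xi p^mq^n$ is short for some $(m,n)\in\cB_K$. Removing the factors $p$ and $q$ from $a$ and $b$, we obtain $(m',n')\in(m,n)+\cB_1$ and integers $a',b'$ coprime to $pq$ such that $\xi p^{m'}q^{n'}a'\equiv b'$ and $|a'b'|\le Q^{1-\d}$.

Sort these solutions by the integer $i$ with $Q^{i\d/2}\le|a'|<Q^{(i+1)\d/2}$. There are at most $2/\d$ classes, and Theorem \ref{th:general} applies to each with $\d/2$ in place of $\d$ and $T=2K+2$. So there are $O_\d(K)$ possibilities for $(m',n')$, and $O_\d(K|\cB_1|)=O_\d(|\cB_K|/K)$ for $(m,n)$. Averaging over $\xi$ in a coset shows that its proportion of short elements is $O_\d(1/K)$. As $K$ is arbitrary, the first claim follows.

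If $x/Q\in(0,1)$ has a partial quotient at least $Q^\d$, the preceding convergent $c/a$ satisfies $0<|x/Q-c/a|\le Q^{-\d}a^{-2}$. Then $b=xa-cQ$ shows that $x$ is short.
\end{proof}

\begin{proof}[Proof of (i)--(iii)]
(i) Take $m$ large with $p^m\equiv1\bmod q^2$, and let $Q=(p^m+1)/\gcd(2,q)$. This is coprime to $pq$, and $(jm,0)\in R(1,\b,K)$ for all integers $j$ with $|j|<K$.

(ii) Let $\xi$ be invertible. For each $(m,n)\in\cB_{K-1/2}$, the box principle gives non-zero $a,b$ with $|a|,|b|\le Q^{1/2}$ and $p^mq^n\xi a\equiv b$. Removing the factors $p$ and $q$ produces a return in $(m,n)+\cB_{1/2}$. Hence
\[
|R(\xi,1/2,K)|\ge|\cB_{K-1/2}|/|\cB_{1/2}|=(2K-1)^2+o(1).
\]

(iii) Fix a large $l$ such that $c=q^l\equiv1\bmod p^2$, and let $t=p^k\equiv1\bmod q^2$ tend to infinity. The number $Q=(t^4+t^3+ct-c^2)/\gcd(2,q)$ is coprime to $pq$. Modulo $Q$ we have
\[
t^3(t+1)\equiv c(c-t),\qquad t^5(t+1+c)\equiv c^2((1+c)t-c).
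\]
The second congruence comes from expanding $(t^2+ct-c)(t^4+t^3+ct-c^2)$. The four cofactors of the powers of $t$ and $c$ are $O(Q^{1/4})$, and none of them is divisible by $p^2$ or $q^2$. So for $\b>1/4$, the set $R(1,\b,2)$ contains the origin and two points whose coordinates differ by at most $1$ from those of $(3k,-l)$ and $(5k,-2l)$. Their determinant is $-kl+O(k+l)\ne0$.
\end{proof}

Theorem \ref{th:general} is proved in Section \ref{sc:general} and Theorem \ref{th:line} in Section \ref{sc:line}. Following Levin \cite{Lev}, Varj\'u applies the subspace theorem to a vector of monomials in two variables, modulo the constant vectors. We use $N$ variables, each to degree at most one, and work modulo all polynomials in the exponents of degree slightly less than $N/2$. This gains nearly $Q^{N/2}$, while the cofactors cost $Q^{\b N}$, which explains the threshold $1/2$.

The difficulty is that the monomials may satisfy many unknown linear relations. We must show that, whatever these are, only a fraction $O(1/N)$ of the dimension is lost in the quotient. This is done by Lemma \ref{lm:partition} and Proposition \ref{pr:rank}, which replace the analysis of exceptional subvarieties.

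\subsection{Notation}
For $v\in S$, $|\cdot|_v$ is the standard absolute value. We write $\Z_S$ for the ring of rationals whose denominators are $S$-units. For an $S$-unit $s$, we have $\prod_{v\in S}|s|_v=1$ and $\prod_{v\in S}\min(1,|s|_v)=H(s)^{-1}$.

We regard elements of $\Q^X$ as functions on the finite set $X$. For a subspace $V\le\Q^X$ and $Y\subset X$, we write $V|_Y$ for the space of restrictions to $Y$. For $f:X\to\R$ and $B\subset X$, we put $f(B)=\sum_{x\in B}f(x)$.

\section{Proof of Theorem \ref{th:general}}\label{sc:general}

We use Schlickewei's version of Schmidt's subspace theorem; see \cite[Corollary 7.2.5]{BG}.

\begin{thm}[Subspace theorem]
Let $d\ge2$ and $\e>0$. For each $v\in S$, let $L_1^{(v)},\ldots,L_d^{(v)}$ be a basis of the linear forms on $\Q^d$. Then finitely many proper subspaces of $\Q^d$ contain all non-zero $z\in\Z^d$ with
\[
\prod_{v\in S}\prod_{j=1}^d|L_j^{(v)}(z)|_v\le\big(\max_i|z_i|_\infty\big)^{-\e}.
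\]
\end{thm}

From now on, $Q$ runs through an infinite set of positive integers coprime to the primes in $S_f$, and all sequences are indexed by $Q$. Sets, vector spaces and linear forms do not depend on $Q$.

We say that a sequence is \emph{generic} in a finite dimensional rational vector space $V$ if it lies in $V$, and lies in any given proper subspace for only finitely many $Q$. Every sequence has a subsequence that is generic in some subspace: take a minimal subspace containing infinitely many terms. The image of a generic sequence under a surjective linear map is generic.

\begin{lem}\label{lm:subspace}
Let $z$ be generic in a space $U$ of dimension $d$, and suppose that its coordinates in some basis belong to $\Z_S$. For $v\in S$, let $L_1^{(v)},\ldots,L_d^{(v)}$ be a basis of $U^*$ with $|L_j^{(v)}(z)|_v\le Q^{c_{v,j}+o(1)}$, where $c_{v,j}\in\R$. Then $\sum_{v,j}c_{v,j}\ge0$.
\end{lem}

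\begin{proof}
We may assume $d\ge1$. The coordinates of $z$ are bounded by $Q^{O(1)}$ at all places of $S$. Multiplying by their common denominator gives an integer vector of size $Q^{O(1)}$ and does not change $\prod_{v,j}|L_j^{(v)}(z)|_v$. If $\sum c_{v,j}<0$, this product is eventually at most a fixed negative power of $Q$. For $d\ge2$, the subspace theorem then contradicts genericity. For $d=1$, we contradict the inequality $\prod_{v\in S}|n|_v\ge1$ for non-zero integers $n$.
\end{proof}

The next three lemmas share the following setting. Let $X$ be a finite set, and let $y=(y_x)_{x\in X}$ be generic in $V\le\Q^X$, with non-zero entries in $\Z_S$. We assume that the limits
\[
w_v(x)=\lim_{Q\to\infty}\frac{\log|y_x|_v}{\log Q}\qquad(v\in S,\ x\in X)
\]
exist and are finite, and that
\begin{equation}\label{eq:setting}
\sum_{v\in S}w_v(x)\le\g\quad\text{for all }x\in X,\qquad
\sum_{v\in S}\min_{x\in X}w_v(x)\ge-h.
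\end{equation}

For $Y\subset X$, put $\rho(Y)=\dim V|_Y$. This is the rank of the family of coordinate forms on $V$ indexed by $Y$. In particular,
\[
\rho(Y\cap Y')+\rho(Y\cup Y')\le\rho(Y)+\rho(Y').
\]
A \emph{base} of $Y$ is a subset $B\subset Y$ with $|B|=\rho(B)=\rho(Y)$.

The first lemma is an abstract form of the argument in \cite{Lev,Var}.

\begin{lem}\label{lm:quotient}
Let $P\le\Q^X$ and $t\in\Z_{\ge1}$ be such that $y\in P+Q^t\Z_S^X$ for all $Q$. Put $d=\dim V$ and $c=\dim(V\cap P)$. Then
\[
t(d-c)\le\g d+hc.
\]
\end{lem}

\begin{proof}
The image $z$ of $y/Q^t$ in $U=V/(V\cap P)$ is generic. The linear forms on $\Q^X$ that have integer coefficients and vanish on $P$ span $U^*$, and their values at $z$ are in $\Z_S$.

Fix a base $B$ of $X$. Then $U^*$ is a subspace of dimension $d-c$ of $V^*$, which has the basis $(y_x)_{x\in B}$. For each $v\in S$, order $B$ by decreasing $w_v$ and choose a basis of $U^*$ in echelon form. Let $B_v\subset B$ be the set of its $d-c$ leading indices. The form $L$ with leading index $x$ satisfies $|L(z)|_v\le|Q|_v^{-t}Q^{w_v(x)+o(1)}$. Since $|Q|_v=1$ for $v\in S_f$, Lemma \ref{lm:subspace} and \eqref{eq:setting} give
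\[
t(d-c)\le\sum_vw_v(B_v)=\sum_vw_v(B)-\sum_vw_v(B\setminus B_v)\le\g d+hc.\qedhere
\]
\end{proof}

The subspace theorem also restricts the linear relations among the $y_x$.

\begin{lem}\label{lm:bases}
If $B$ and $B'$ are bases of $Y\subset X$, then
\[
\sum_{v\in S}\max\big(0,w_v(B)-w_v(B')\big)\le\g\rho(Y).
\]
In particular, $|w_v(B)-w_v(B')|\le\g\rho(Y)$ for each $v\in S$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lm:subspace} to the restriction of $y$ to $Y$, which is generic in $V|_Y$. At each place $v$, use the coordinate forms indexed by whichever of $B$ and $B'$ has the smaller $w_v$. This gives $\sum_v\min(w_v(B),w_v(B'))\ge0$. Subtract this from $\sum_vw_v(B)\le\g\rho(Y)$.
\end{proof}

When all bases have nearly the same weight, $V$ is close to being a direct sum of pieces on which the weight is nearly constant.

\begin{lem}\label{lm:partition}
Let $f_1,\ldots,f_r:X\to\R$ and $\Gamma,L>0$. Suppose that $|f_i(B)-f_i(B')|\le\Gamma\rho(Y)$ for all $i$, all $Y\subset X$ and all bases $B,B'$ of $Y$. Then there is a partition $X=X_1\sqcup\dots\sqcup X_M$ such that any two values of any $f_i$ on the same part differ by less than $L$, and
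\[
\sum_{j=1}^M\rho(X_j)\le(1+\Gamma/L)^r\dim V.
\]
\end{lem}

\begin{proof}
It suffices to partition an arbitrary $Y\subset X$ with respect to one function $f=f_i$, at the cost of a factor $1+\Gamma/L$. We can then refine $r$ times.

Let $Y_{<s}$ and $Y_{\ge s}$ be the subsets of $Y$ on which $f<s$ and $f\ge s$, and put
\[
\kappa(s)=\rho(Y_{<s})+\rho(Y_{\ge s})-\rho(Y)\ge0.
\]
Choose bases $B^-$ and $B^+$ of $Y$ greedily, in increasing and in decreasing order of $f$, respectively. Then $|B^-\cap Y_{<s}|=\rho(Y_{<s})$ and $|B^+\cap Y_{\ge s}|=\rho(Y_{\ge s})$ for all $s$. Hence
\begin{align*}
\int_\R\kappa(s)\,ds&=\int_\R\big(|B^+\cap Y_{\ge s}|-|B^-\cap Y_{\ge s}|\big)\,ds\\
&=f(B^+)-f(B^-)\le\Gamma\rho(Y).
\end{align*}
By averaging, there is $\theta\in[0,L)$ such that the points $\theta_j=\theta+jL$ satisfy $\sum_{j\in\Z}\kappa(\theta_j)\le\Gamma\rho(Y)/L$.

We cut $Y$ into the sets $Y_j=Y_{\ge\theta_j}\cap Y_{<\theta_{j+1}}$. As $Y_{\ge\theta_j}\cup Y_{<\theta_{j+1}}=Y$, we have
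\begin{align*}
\rho(Y_j)&\le\rho(Y_{<\theta_{j+1}})+\rho(Y_{\ge\theta_j})-\rho(Y)\\
&=\rho(Y_{<\theta_{j+1}})-\rho(Y_{<\theta_j})+\kappa(\theta_j).
\end{align*}
Summing over $j$ gives $\sum_j\rho(Y_j)\le(1+\Gamma/L)\rho(Y)$.
\end{proof}

In contrast, a space of polynomials of low degree is always far from being such a direct sum. For the rest of this section, $N=2\ell$ is even and $X$ is the set of $\ell$-element subsets of $\{1,\ldots,N\}$. For $J\subset\{1,\ldots,N\}$, let $\chi_J(x)$ be $1$ if $J\subset x$ and $0$ otherwise. Let $P_k\le\Q^X$ be the span of the $\chi_J$ with $|J|\le k$. Equivalently, $P_k$ consists of the polynomials of degree at most $k$ in $\chi_{\{1\}},\ldots,\chi_{\{N\}}$.

\begin{prp}\label{pr:rank}
Let $z_1,\ldots,z_N\in\Z^r$ be distinct, and put $z(x)=\sum_{j\in x}z_j$. Let $k,e\in\Z_{\ge0}$ with $k+re\le\ell$. Let $X=X_1\sqcup\dots\sqcup X_M$ be a partition such that each coordinate of $z(x)$ takes at most $e+1$ values on each part. Then every subspace $D\le P_k$ satisfies
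\[
\sum_{i=1}^M\dim D|_{X_i}\ge\frac{(\ell-k-re)^2}{\ell}\dim D.
\]
\end{prp}

We first show how this implies the theorem.

\begin{proof}[Proof of Theorem \ref{th:general} assuming Proposition \ref{pr:rank}]
Suppose that for some fixed even $N=2\ell\ge2$, data as in the theorem exist for infinitely many $Q$. We will prove that
\begin{equation}\label{eq:goal}
N\le192(5r^2)^r\d^{-2r-3}T.
\end{equation}
This is enough, since we may discard solutions, and there is an even integer that exceeds this bound but not the one in the theorem.

Put $\a_j=s_ja_j$, and define
\[
y_x=\prod_{j\in x}\a_j\prod_{j\notin x}b_j\qquad(x\in X).
\]
We pass to a subsequence on which $y$ is generic in some $V\ne0$, and on which the limits $w_v(x)$ and $\omega_{v,j}=\lim\log|s_j|_v/\log Q$ exist.

The number $y_x$ is the product of the $S$-unit $\prod_{j\in x}s_j$ and an integer of size at most $Q^{(1-\d)\ell}$ with no prime factor in $S_f$. In particular, $|y_x|_v\ge\prod_{j=1}^N\min(1,|s_j|_v)$ for all $v\in S$. So \eqref{eq:setting} holds with
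\[
\g=(1-\d)\ell,\qquad h=2\ell T,
\]
and $w_v(x)=\sum_{j\in x}\omega_{v,j}$ for $v\in S_f$.

Write $b_j=\xi\a_j+Q\eta_j$ with $\eta_j\in\Z_S$. Expanding the product gives
\[
y_x=\sum_{|J|\le\ell}Q^{|J|}\Big(\xi^{\ell-|J|}\prod_{j\in J}\eta_j\prod_{j\notin J}\a_j\Big)\prod_{j\in J}\big(1-\chi_{\{j\}}(x)\big).
\]
The factor in large brackets lies in $\Z_S$ and does not depend on $x$. Hence $y\in P_{t-1}+Q^t\Z_S^X$ for $t=\lceil(1-\d/2)\ell\rceil$.

Put $D=V\cap P_{t-1}$. Lemma \ref{lm:quotient} gives $(t-\g)\dim V\le(t+h)\dim D$. Since $t-\g\ge\d\ell/2$ and $t+h\le3\ell T$, we obtain
\begin{equation}\label{eq:lower}
\dim V\le6T\d^{-1}\dim D.
\end{equation}
In particular, $D\ne0$.

Next, we show that the $s_j$ are separated. Let $i\ne j$, and write $s_i/s_j=\sigma/\tau$ in lowest terms. Both $\a_ib_j$ and $\a_jb_i$ are congruent to $\xi\a_i\a_j$, so $Q$ divides $\sigma a_ib_j-\tau a_jb_i$. This integer is non-zero, because some prime in $S_f$ divides exactly one of its two terms. Thus $\sigma\tau\ge Q^\d/2$, and therefore
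\[
\sum_{v\in S_f}|\omega_{v,i}-\omega_{v,j}|\ge\d.
\]
It follows that the vectors
\[
z_j=\big(\lfloor r\omega_{v,j}/\d\rfloor\big)_{v\in S_f}\in\Z^r
\]
are distinct.

Let $f_v(x)$, for $v\in S_f$, be the coordinates of $z(x)$. Then $0\le rw_v(x)/\d-f_v(x)\le\ell$. Since $r\g/\d+\ell\le r\ell/\d$, Lemma \ref{lm:bases} shows that the $f_v$ satisfy the hypothesis of Lemma \ref{lm:partition} with $\Gamma=r\ell/\d$. We apply that lemma with $L=e+1$, where $e=\lfloor\d\ell/(4r)\rfloor$. As $\Gamma/L\le4r^2/\d^2$, the resulting partition satisfies
\[
\sum_i\dim V|_{X_i}\le(5r^2/\d^2)^r\dim V.
\]

The $f_v$ are integer valued, so each takes at most $e+1$ values on each part. Also $\ell-(t-1)-re\ge\d\ell/4$. Proposition \ref{pr:rank} with $k=t-1$ now gives
\[
\frac{\d^2\ell}{16}\dim D\le\sum_i\dim D|_{X_i}\le\sum_i\dim V|_{X_i}\le(5r^2/\d^2)^r\dim V.
\]
Together with \eqref{eq:lower}, this proves \eqref{eq:goal}.
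\end{proof}

It remains to prove Proposition \ref{pr:rank}. We call the fibres of $z:X\to\Z^r$ \emph{levels}, and begin with the partition into levels. The eigenvalue computation in the next proof is the standard one for the Johnson scheme.

\begin{lem}\label{lm:levels}
If $k\le\ell$ and $E\le P_k$, then
\[
\sum_{Y\text{ a level}}\dim E|_Y\ge\frac{(\ell-k)^2}{\ell}\dim E.
\]
\end{lem}

\begin{proof}
We extend scalars to $\R$ and use the standard inner products. Let $X^+$ be the set of $(\ell+1)$-element subsets of $\{1,\ldots,N\}$. Define $U:\R^X\to\R^{X^+}$ by
\[
Uf(x')=\sum_{j\in x'}f(x'\setminus\{j\}).
\]
Its adjoint is $U^*g(x)=\sum_{j\notin x}g(x\cup\{j\})$. For $|J|=i\le\ell$, direct counting gives
\[
U\chi_J=(\ell+1-i)\chi_J,\qquad U^*\chi_J=(\ell-i)\chi_J+\sum_{j\in J}\chi_{J\setminus\{j\}}.
\]
So the self-adjoint operator $U^*U$ preserves each $P_i$, and acts on $P_i/P_{i-1}$ as the scalar $(\ell+1-i)(\ell-i)$, where $P_{-1}=0$. Hence
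\begin{equation}\label{eq:large}
\|Uf\|^2\ge(\ell-k)^2\|f\|^2\qquad(f\in P_k).
\end{equation}

Now suppose that $f$ is supported on one level. As the $z_j$ are distinct, the sets $x'\setminus\{j\}$ for $j\in x'$ lie in different levels. So at most one term in $Uf(x')$ is non-zero. Each $x\in X$ is contained in $\ell$ elements of $X^+$, and therefore
\begin{equation}\label{eq:small}
\|Uf\|^2=\ell\|f\|^2.
\end{equation}

Let $\widetilde E=\bigoplus_YE|_Y\le\R^X$, where functions on levels are extended by zero. This space contains $E$, and it has an orthonormal basis of functions supported on single levels. By \eqref{eq:small}, the trace of the non-negative quadratic form $\|Uf\|^2$ on $\widetilde E$ is $\ell\dim\widetilde E$. By \eqref{eq:large}, its trace on the subspace $E$ is at least $(\ell-k)^2\dim E$.
\end{proof}

To pass from levels to the given partition, we multiply by polynomials in $z(x)$. We control the effect of this by the minimal ratio argument that Petridis \cite{Pet} introduced for sumsets.

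\begin{proof}[Proof of Proposition \ref{pr:rank}]
For $E\le\Q^X$, put $\varphi(E)=\sum_i\dim E|_{X_i}$. If $g\in\Q^X$ vanishes nowhere, then $\varphi(gE)=\varphi(E)$. Since $(E\cap E')|_{X_i}\subset E|_{X_i}\cap E'|_{X_i}$, we also have
\[
\varphi(E+E')\le\varphi(E)+\varphi(E')-\varphi(E\cap E').
\]
We may assume $D\ne0$. Choose a non-zero subspace $D_0\le D$ for which $\lambda=\varphi(D_0)/\dim D_0$ is minimal. It suffices to prove that $\lambda\ge(\ell-k-re)^2/\ell$.

Let $G\le P_{re}$ be the space of functions $x\mapsto F(z(x))$, where $F$ is a polynomial of degree at most $e$ in each of its $r$ variables. As $G$ contains the constants, it is spanned by nowhere vanishing functions $g_1,\ldots,g_n$. Put $E_0=0$ and $E_j=E_{j-1}+g_jD_0$.

We claim that $\varphi(E_j)\le\lambda\dim E_j$ for all $j$. The space $I=E_{j-1}\cap g_jD_0$ is $g_j$ times a subspace of $D_0$, so $\varphi(I)\ge\lambda\dim I$ by minimality. By induction,
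\begin{align*}
\varphi(E_j)&\le\varphi(E_{j-1})+\varphi(D_0)-\varphi(I)\\
&\le\lambda(\dim E_{j-1}+\dim D_0-\dim I)=\lambda\dim E_j,
\end{align*}
which proves the claim.

The space $E=E_n\le P_{k+re}$ is non-zero, and it is spanned by the products of elements of $G$ and $D_0$. By Lagrange interpolation, $G|_{X_i}$ consists of all functions on $X_i$ that depend only on $z(x)$. Hence $E|_{X_i}$ is closed under multiplication by the indicator of any level $Y$, and so $E|_{X_i}=\bigoplus_YE|_{X_i\cap Y}$. Using Lemma \ref{lm:levels}, we conclude that
\begin{align*}
\lambda\dim E\ge\varphi(E)&=\sum_Y\sum_i\dim E|_{X_i\cap Y}\\
&\ge\sum_Y\dim E|_Y\ge\frac{(\ell-k-re)^2}{\ell}\dim E.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{th:line}}\label{sc:line}

As in \cite{Var}, we first reduce to points on a curve. The gain comes from treating curves of all degrees at once, by Lemma \ref{lm:bases} and Minkowski's theorems.

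Let $S_f=\{p,q\}$ and $T=2K$, and let $\b$ be either of the two values in the theorem. The origin is always a return. So if the conclusion fails, then for infinitely many $Q$ there are multiplicatively independent $S$-units $s_1,s_2$ and integers $a_i,b_i$ coprime to $pq$ with
\[
s_ia_i\equiv b_i\bmod Q,\qquad H(s_i)\le Q^T,\qquad|a_i|,|b_i|\le Q^\b.
\]
We pass to a subsequence on which $\log|\cdot|_v/\log Q$ converges for each of $s_i,a_i,b_i$ and each $v\in S$. Put $u_i=s_ia_i/b_i$, and for $(m,n)\in\R^2$ put
\[
\nu(m,n)=\sum_{v\in S}\max\Big(0,\lim\frac{m\log|u_1|_v+n\log|u_2|_v}{\log Q}\Big).
\]
This function is subadditive and positively homogeneous. It is at most $T+\b$ at $(\pm1,0)$ and $(0,\pm1)$.

Let $(m,n)\in\Z^2$ be non-zero, and let $u=u_1^mu_2^n$. Multiplying the congruences, we can write $u=\sigma a/(\tau b)$ with $\sigma a\equiv\tau b\bmod Q$. Here $\sigma/\tau=s_1^ms_2^n\ne1$ is in lowest terms, and $a,b$ are coprime to $pq$ and of size at most $Q^{\b(|m|+|n|)}$. Then
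\[
|b|\prod_{v\in S}\max(1,|u|_v)=\max(|\sigma a|,|\tau b|)\ge\max(Q/2,H(u)).
\]
It follows that
\begin{equation}\label{eq:liouville}
\nu(m,n)+\b(|m|+|n|)\ge\max\Big(1,\limsup\frac{\log H(u_1^mu_2^n)}{\log Q}\Big).
\end{equation}
In particular, $\nu(1,0)$ and $\nu(0,1)$ are positive, so $H(u_1),H(u_2)\to\infty$.

For $X=\{0,\ldots,k_1\}\times\{0,\ldots,k_2\}$, we will use the vector
\begin{equation}\label{eq:monomials}
y_{(i,j)}=(s_1a_1)^ib_1^{k_1-i}(s_2a_2)^jb_2^{k_2-j}=b_1^{k_1}b_2^{k_2}u_1^iu_2^j.
\end{equation}
It satisfies \eqref{eq:setting} with $\g=(k_1+k_2)\b$ and $h=(k_1+k_2)T$, and all its entries are congruent modulo $Q$.

\begin{lem}\label{lm:curve}
Suppose that $F(u_1,u_2)=0$ for all $Q$, where $F\in\Q[x_1,x_2]$ is a fixed irreducible polynomial. Then there is a norm on $\R^2$ whose unit ball has area $1/(3\b(T+2\b))$ and which satisfies
\[
\nu(m,n)+\b(|m|+|n|)\le\|(m,n)\|\qquad\text{for all }(m,n).
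\]
\end{lem}

\begin{proof}
Let $d_i$ be the degree of $F$ in $x_i$. Since $H(u_i)\to\infty$, both degrees are positive, and by symmetry we may assume $d_1\ge d_2$. For an integer $\lambda\ge2$, put
\begin{align*}
X&=\Z^2\cap\big([0,\lambda d_1)\times[0,\lambda d_2)\big),\\
X'&=\Z^2\cap\big([0,(\lambda-1)d_1)\times[0,(\lambda-1)d_2)\big).
\end{align*}
We identify linear forms on $\Q^X$ with polynomials whose exponents lie in $X$. By B\'ezout's theorem, a polynomial not divisible by $F$ vanishes at $(u_1,u_2)$ for only finitely many $Q$. So \eqref{eq:monomials} is generic in the common kernel $V$ of the forms $FF'$, where $F'$ has exponents in $X'$. We have $\dim V=|X|-|X'|$.

Let $e$ and $f$ be the lexicographically smallest and largest exponents of $F$. Then $f-e=d_1(1,\theta)$ with $|\theta|\le1$. The smallest exponent of a non-zero $FF'$ lies in $X'+e$, and the largest lies in $X'+f$. Therefore $B=X\setminus(X'+e)$ and $B'=X\setminus(X'+f)$ are bases of $X$. Applying Lemma \ref{lm:bases} to them in both orders gives
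\[
|X'|\,\nu(\pm(f-e))\le2\lambda d_1\b\,(|X|-|X'|).
\]
As $(|X|-|X'|)/|X'|=(2\lambda-1)/(\lambda-1)^2$, letting $\lambda\to\infty$ yields $\nu(\pm(1,\theta))\le4\b$.

Now write $(m,n)=m(1,\theta)+(n-\theta m)(0,1)$. We see that the norm
\[
\|(m,n)\|=6\b|m|+(T+2\b)|n-\theta m|
\]
has the required properties.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{th:line}]
Here $\b=1/(16T)$. Suppose first that no non-zero polynomial vanishes at $(u_1,u_2)$ for infinitely many $Q$. Take $k_1=k_2=k=\lfloor4T\rfloor$ in \eqref{eq:monomials}, so that $y$ is generic in $\Q^X$ and $\g\le1/2$. Lemma \ref{lm:quotient}, with $t=1$ and $P$ the constants, gives
\[
\tfrac12(k+1)^2\le2kT+1<2T(k+1).
\]
This contradicts $k+1>4T$.

So Lemma \ref{lm:curve} applies along a subsequence. As $\b(T+2\b)<1/12$, the open unit ball of the norm has area greater than $4$. By Minkowski's theorem it contains a non-zero lattice point, which contradicts \eqref{eq:liouville}.
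\end{proof}

We now state the hypothesis of the second part. For $u\in\Q^\times$, let $M(u)$ be the largest divisor coprime to $pq$ of the product of its numerator and denominator. Let $G(u_1,u_2)$ be the greatest common divisor of the numerators of $u_1-1$ and $u_2-1$. Consider the blow-up of ${\bf P}^1\times{\bf P}^1$ at $(1,1)$, with the divisor formed by the four lines $u_i\in\{0,\infty\}$. Vojta's conjecture \cite{Voj} for this pair implies (compare \cite{Sil}) that for each $\e>0$,
\begin{equation}\label{eq:vojta}
G(u_1,u_2)\ll_{\e,p,q}M(u_1)M(u_2)\big(H(u_1)H(u_2)\big)^\e
\end{equation}
for all $(u_1,u_2)\in(\Q^\times)^2$ outside a finite union of curves.

We also use two known results. Let $\cC$ be a smooth projective geometrically irreducible curve of genus $g$ over $\Q$. Let $\Sigma$ be a reduced effective divisor on $\cC$, and put $\chi=2g-2+\deg\Sigma$. Let $h_0$ be a logarithmic height attached to a divisor of degree $1$, and let $N_S(\Sigma,\cdot)$ be the sum of the local heights of $\Sigma$ over the places outside $S$.

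The first result is Vojta's inequality for curves, which follows from the theorems of Roth, Siegel and Faltings (see \cite{Voj} or \cite[Chapter 14]{BG}). For each $\e>0$,
\begin{equation}\label{eq:curves}
(\chi-\e)h_0(x)\le N_S(\Sigma,x)+O(1)\qquad(x\in\cC(\Q)\setminus\Sigma).
\end{equation}

The second is due to Corvaja and Zannier \cite[Corollary 2.3]{CZff}. Let $f_1,f_2$ be non-constant, multiplicatively independent functions on $\cC$ with all zeros and poles in $\Sigma$. Then the number $\mu$ of common zeros of $f_1-1$ and $f_2-1$, counted with multiplicity, satisfies
\begin{equation}\label{eq:CZ}
\mu^3\le54\,\deg f_1\cdot\deg f_2\cdot\chi.
\end{equation}

\begin{proof}[Proof of the second part of Theorem \ref{th:line}]
Here $\b=1/(100\sqrt K)$. Cancelling $\gcd(a_i,b_i)$ from the congruences, we see that $G=G(u_1,u_2)\ge Q^{1-2\b}$. On the other hand, $M(u_1)M(u_2)\le Q^{4\b}$. So \eqref{eq:vojta}, with $\e$ small, shows that along a subsequence $(u_1,u_2)$ lies on a fixed irreducible curve. This curve has infinitely many rational points, so it is defined over $\Q$ and geometrically irreducible. Let $\cC$ be its smooth projective model. For large $Q$, our point lifts to some $x\in\cC(\Q)$, and $h_0(x)\to\infty$.

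Let $\Sigma$ be the reduced divisor of zeros and poles of the two coordinate functions. Then $N_S(\Sigma,x)\le\log(M(u_1)M(u_2))+O(1)$, so \eqref{eq:curves} gives
\[
\chi h_0(x)\le(4\b+o(1))\log Q.
\]

By Lemma \ref{lm:curve} and Minkowski's second theorem, there are two linearly independent vectors in $\Z^2$ whose norms have product at most $12\b(T+2\b)$. Let $f_1,f_2$ be the corresponding monomials in the coordinate functions. They are multiplicatively independent. They are also non-constant, because $G$ divides the numerator of $f_i(x)-1\ne0$. As $\log H(f_i(x))=(\deg f_i+o(1))h_0(x)$, we get from \eqref{eq:liouville} that
\[
\deg f_1\cdot\deg f_2\cdot h_0(x)^2\le\big(12\b(T+2\b)+o(1)\big)(\log Q)^2.
\]

Finally, up to $O(1)$, $\log G$ is at most the height of $x$ with respect to the divisor of common zeros of $f_1-1$ and $f_2-1$. Hence $\mu h_0(x)\ge(1-2\b-o(1))\log Q$.

Multiplying \eqref{eq:CZ} by $(h_0(x)/\log Q)^3$ and inserting these three estimates, we obtain
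\[
(1-2\b)^3\le2592\,\b^2(2K+2\b).
\]
The left side exceeds $0.9$ and the right side is less than $0.6$, a contradiction.
\end{proof}

\end{document}
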